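\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\pmod #1{\ ({\rm mod}\ #1)}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\ord{{\rm ord}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\eq{\equiv}

\begin{document}
\baselineskip=17pt

\title[The 1-3-5 theorem of Wu and Sun]
{A short proof of the 1-3-5 theorem of Wu and Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using modular forms of weight $3/2$, H.-L. Wu and Z.-W. Sun proved that
every sufficiently large integer $n$ with $16\nmid n$ has an integral
representation $n=x^2+y^2+z^2+w^2$ in which $x+3y+5z$ equals $1$ or $4$.
We deduce this from the three-square theorem by congruences modulo $5$
and $7$ and a short descent. The argument covers every positive $n$ with
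$16\nmid n$. It also decides, for each $s$ prime to $35$, exactly which
$n$ have such a representation with $x+3y+5z=s$.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem of 1770, four squares suffice to represent each
element of $\N=\{0,1,2,\ldots\}$. Z.-W. Sun \cite{S17a} asked which
further conditions can be imposed on the four variables. The best known
of his questions is the following.
\medskip

\noindent{\bf 1-3-5 Conjecture} (Sun \cite{S17a}). For each $n\in\N$, the
equation $n=x^2+y^2+z^2+w^2$ has a solution in $\N^4$ for which $x+3y+5z$
is a square.
\medskip

Thus one has to study the system
\begin{equation}\label{sys}
x^2+y^2+z^2+w^2=n,\qquad x+3y+5z=s.
\end{equation}
The principal result of H.-L. Wu and Z.-W. Sun
\cite[Theorem 1.2(i)]{WS} says that if $n$ is sufficiently large and
$16\nmid n$, then \eqref{sys} is solvable in integers for some
$s\in\{1,4\}$. They pass to the ternary form $5x^2+7y^2+70z^2$, examine
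its local representations and spinor genera, and apply the theorem of
W. Duke and R. Schulze-Pillot \cite{DS}. That theorem rests on deep
estimates for cusp forms of weight $3/2$ and on Siegel's ineffective
bound for class numbers.

Later A. Machiavelo and N. Tsopanidis \cite{MT} proved the 1-3-5
conjecture, with the help of a computer check up to about
$1.05\times10^{11}$ made jointly with R. Reis \cite{MRT}. They factor
Lipschitz quaternions, and then analyse cases according to the quaternion
primes of norms $3$, $5$ and $7$. Their solvability criterion
\cite[Theorem 4]{MT} requires $3\mid s$ when $n\eq1\pmod3$, so it does
not contain the theorem of Wu and Sun.

We give a short proof of the theorem of Wu and Sun in which the only
quoted result is the classical three-square theorem. The assumption that
$n$ is large turns out to be unnecessary.

\begin{theorem}\label{Th1}
For every positive integer $n$ with $16\nmid n$, there are
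$x,y,z,w\in\Z$ such that
$$n=x^2+y^2+z^2+w^2\quad\text{and}\quad x+3y+5z\in\{1,4\}.$$
\end{theorem}

Multiplying the variables by a power of $4$, we see that \eqref{sys} is
solvable for every positive integer $n$ with some
$s\in\{4^k:\,k\in\N\}$. In other words, the finite exceptional set $A$ of
\cite{WS} may be taken empty.

The proof has two by-products. To state them, put
$$E=\{4^k(8l+7):\ k,l\in\N\}\cup\{4^k\cdot19:\ k\in\N\}.$$

\begin{theorem}\label{Th2}
{\rm (i)} Let $n,s\in\Z$ with $\gcd(s,35)=1$. Then \eqref{sys} is
solvable in integers if and only if $35n-s^2$ is positive and does not
belong to $E$.

{\rm (ii)} The 1-3-5 conjecture holds for all $n\gs1.4\times10^{10}$ with
$16\nmid n$.
\end{theorem}

\begin{remark}
Part (ii) recovers the theoretical half of the solution in
\cite{MT,MRT}, with a smaller bound. For smaller $n$ the 1-3-5 conjecture
itself still depends on the computation in \cite{MRT}, but Theorems
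\ref{Th1} and \ref{Th2} use no machine computation. The paper \cite{WS}
also has results on weighted sums such as $x^2+y^2+z^2+2w^2$ (its Theorem
1.1 and Theorem 1.2(ii)--(iii)). These are independent of the 1-3-5
problem, and we do not reprove them.
\end{remark}

\begin{remark}
The new step is Lemma \ref{Lem3.1}, which takes the place of all the
genus theory and analysis in \cite{WS}. The passage from
$5x^2+7y^2+70z^2$ to \eqref{sys} in Lemma \ref{Lem3.2} is that of
\cite{WS}, written uniformly in $s$. The reflection in Lemma
\ref{Lem2.2} occurs in \cite[Section 5]{MT}, where it is applied once to
a solution of an auxiliary system in four variables. Descent by rational
isometries is a known device; compare Sun \cite[Lemma 2.1]{S17b} for two
squares and B.-K. Oh \cite{Oh} for ternary forms. Lemma \ref{Lem2.3} is a
variant of \cite[Lemma 13]{MT}, and the interval used for Theorem
\ref{Th2}(ii) also comes from \cite{MT}.
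\end{remark}

Section 2 contains the three-square theorem and two small lemmas. Theorem
\ref{Th1} is proved in Section 3, and Theorem \ref{Th2} in Section 4.

\section{Some preparations}

We use the three-square theorem in its primitive form (see
\cite[Art.~291]{G} or \cite{D}).

\begin{lemma}[Gauss--Legendre]\label{Lem2.1}
Every positive integer not congruent to $0$, $4$ or $7$ modulo $8$ equals
$a^2+b^2+c^2$ for some $a,b,c\in\Z$ with $\gcd(a,b,c)=1$. No number
$4^k(8l+7)$ with $k,l\in\N$ is a sum of three squares.
\end{lemma}

The next lemma is the descent. We write $\ord_5$ for the $5$-adic order,
with $\ord_5(0)=\infty$.

\begin{lemma}\label{Lem2.2}
Suppose that the system
\begin{equation}\label{desc}
D=a^2+b^2+c^2,\qquad b\eq c\eq3a\pmod7
\end{equation}
has an integral solution with $(b,c)\ne(3a,3a)$. Then it has an integral
solution in which $b$ and $c$ are not both congruent to $3a$ modulo $5$.
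\end{lemma}

\begin{proof}
Choose a solution for which
$$k=\min\{\ord_5(b-3a),\ \ord_5(c-3a)\}$$
is least. By hypothesis $k$ is finite, and by symmetry we may take
$k=\ord_5(b-3a)$. Suppose that $k>0$. Then $b-3a=5t$ with $7\mid t$ and
$\ord_5(t)=k-1$. Put $a'=a+3t$ and $b'=b-t$. We have
$$(a')^2+(b')^2=a^2+b^2+2t(3a-b+5t)=a^2+b^2$$
and
$$b'-3a'=-5t,\qquad c-3a'=(c-3a)-9t.$$
So $(a',b',c)$ solves \eqref{desc} and $\ord_5(c-3a')=k-1$, contrary to
the choice of $k$. Hence $k=0$.
\end{proof}

\begin{lemma}\label{Lem2.3}
Let $n\in\Z$ with $16\nmid n$. Then $35n-m^4\notin E\setminus\{19\}$
either for all even $m$ or for all odd $m$.
\end{lemma}

\begin{proof}
Each element of $E\setminus\{19\}$ is congruent to $0$, $7$, $12$ or $15$
modulo $16$. Now $35n-m^4$ is congruent modulo $16$ to $35n$ for even
$m$, and to $35n-1$ for odd $m$. These two consecutive classes are both
in the list only if $16\mid35n$.
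\end{proof}

\section{Proof of Theorem \ref{Th1}}

\begin{lemma}\label{Lem3.1}
Let $D\notin E$ be a positive integer with $D\eq-s^2\pmod{35}$, where
$\gcd(s,35)=1$. Then $D=a^2+b^2+c^2$ for some $a,b,c\in\Z$ with
$35\mid a+3b+5c$.
\end{lemma}

\begin{proof}
We may permute $a,b,c$ and change their signs. So it is enough to find a
representation $D=a^2+b^2+c^2$, and a linear form in $a,b,c$ with
coefficients $\pm1,\pm3,\pm5$ in some order, whose value is a multiple of
$35$.

Remove from $D$ the largest possible power of $4$ and apply Lemma
\ref{Lem2.1}. This gives $D=a^2+b^2+c^2$ with $\gcd(a,b,c)=2^k$ for some
$k\in\N$.

We first work modulo $7$. The squares are $0,1,2,4$, and three of them
have sum $-1$ only if they are $(2,2,2)$, $(0,2,4)$ or $(4,1,1)$ in some
order. Hence, after a permutation and sign changes,
\begin{equation}\label{types}
(a,b,c)\eq3s(1,1,1),\quad3s(0,1,3)\quad\text{or}\quad2s(1,3,3)\pmod7.
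\end{equation}
In the third case $(b,c)\ne(3a,3a)$, since $D\ne4^k\cdot19$. In that case
we use Lemma \ref{Lem2.2} to change the representation, so that $(a,b,c)$
is still a multiple of $(1,3,3)$ modulo $7$, but $b$ and $c$ are not both
congruent to $3a$ modulo $5$.

Next we work modulo $5$. The squares are $0,\pm1$, and $D\eq\pm1$. Thus
$(a^2,b^2,c^2)$ is congruent to a permutation of $(D,0,0)$ or of
$(D,D,-D)$. It follows that \emph{at least two} of the six congruences
$$b\eq\pm3a,\qquad c\eq\pm3a,\qquad c\eq\pm3b\pmod5$$
hold. Indeed, for $(D,0,0)$ one pair of variables vanishes and so
satisfies its congruence with both signs. For $(D,D,-D)$ two pairs of
variables have opposite squares, and $3^2\eq-1$.

Now consider the following table. Each entry is divisible by $5$ if the
congruence in its row holds. It is divisible by $7$ if $(a,b,c)$ is,
modulo $7$, a multiple of the vector heading its column.
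$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
 & (1,1,1) & (0,1,3) & (1,3,3)\\ \hline
b\eq3a  & 3a-b+5c & 3a-b+5c & \text{none}\\
b\eq-3a & a-3b-5c & 3a+b-5c & 3a+b+5c\\
c\eq3a  & 3a+5b-c & a+5b+3c & \text{none}\\
c\eq-3a & a-5b-3c & a-5b-3c & 3a+5b+c\\
c\eq3b  & 5a+3b-c & 5a+3b-c & 5a-b-3c\\
c\eq-3b & 5a-b+3c & \text{none} & 5a-3b-c
\end{array}
$$
At least two rows apply to our triple. The first two columns have at most
one gap each. In the third column we have arranged that the two rows with
gaps do not both apply. So in every case some entry is a multiple of
$35$.
\end{proof}

\begin{lemma}\label{Lem3.2}
Let $n,s\in\Z$ with $\gcd(s,35)=1$. If $35n-s^2$ is positive and not in
$E$, then \eqref{sys} is solvable in integers.
\end{lemma}

\begin{proof}
The vectors $(3,-1,0)$, $(1,3,-2)$ and $(1,3,5)$ are pairwise orthogonal,
which gives the identity
\begin{equation}\label{id}
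a^2+b^2+c^2=\frac{(3a-b)^2}{10}+\frac{(a+3b-2c)^2}{14}
+\frac{(a+3b+5c)^2}{35}.
\end{equation}
By Lemma \ref{Lem3.1}, there are $a,b,c,w\in\Z$ with
$35n-s^2=a^2+b^2+c^2$ and $a+3b+5c=35w$. Then $3a-b=5u$ and $a+3b-2c=7v$,
where $u=21w-2b-3c$ and $v=5w-c$. So \eqref{id} becomes
\begin{equation}\label{tern}
70n-2s^2=5u^2+7v^2+70w^2.
\end{equation}
This shows that $u\eq v\pmod2$, $u^2\eq s^2\pmod7$ and
$v^2\eq(3s)^2\pmod5$. Changing the signs of $u$ and $v$ in \eqref{tern}
if necessary, we get $u\eq s\pmod7$ and $v\eq3s\pmod5$. Put
$$z=\frac{s-u}7,\qquad x=\frac{s-5z+3v}{10},\qquad y=3x-v.$$
These are integers, because $s+3v\eq0\pmod5$ and $s-5z+3v=u+2z+3v$ is
even. They satisfy
$$3x-y=v,\qquad x+3y-2z=u,\qquad x+3y+5z=s.$$
Applying \eqref{id} to $(x,y,z)$ and using \eqref{tern}, we obtain
\[
x^2+y^2+z^2=\frac{v^2}{10}+\frac{u^2}{14}+\frac{s^2}{35}=n-w^2.\qedhere
\]
\end{proof}

\medskip
\noindent{\it Proof of Theorem} \ref{Th1}. For $n=1$ take
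$(x,y,z,w)=(1,0,0,0)$. For $n>1$, both $35n-1$ and $35n-16$ exceed $19$.
By Lemma \ref{Lem2.3} with $m=1,2$, at least one of them lies outside
$E$. Hence Lemma \ref{Lem3.2} applies with $s=1$ or $s=4$. \qed

\section{Proof of Theorem \ref{Th2}}

\noindent{\it Proof of Theorem} \ref{Th2}(i). Sufficiency is Lemma
\ref{Lem3.2}. Conversely, given an integral solution of \eqref{sys}, use
the vector product to define
$$(a,b,c)=(x,y,z)\times(1,3,5)+w(1,3,5).$$
Then $a+3b+5c=35w$ and
$$a^2+b^2+c^2=35(x^2+y^2+z^2)-s^2+35w^2=35n-s^2.$$
Thus $35n-s^2$ is positive (as $5\nmid s$) and not of the form
$4^k(8l+7)$. Suppose that it equals $4^k\cdot19$. A sum of three squares
is divisible by $4$ only when all three are even, so $2^{-k}(a,b,c)$ is a
permutation of $(\pm1,\pm3,\pm3)$. Then $2^{-k}(a+3b+5c)$ is an odd
integer of absolute value at most $25$. This contradicts
$35\mid a+3b+5c$. \qed

\medskip
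\noindent{\it Proof of Theorem} \ref{Th2}(ii). The interval
$[(34n)^{1/4},(34n)^{1/4}+6)$ contains three integers $j,j+2,j+4$ of the
parity supplied by Lemma \ref{Lem2.3}. At most one of them is divisible
by $5$ and at most one by $7$. So one of them, say $m$, is prime to $35$.
Since $n>343^4$ and $35^{1/4}-34^{1/4}>0.01755$, we have
$$(35n)^{1/4}-m>343\times0.01755-6>0.01,$$
and therefore $35n-m^4>0.01\,(35n)^{3/4}>19$. By Lemmas \ref{Lem2.3} and
\ref{Lem3.2}, the system \eqref{sys} has an integral solution with
$s=m^2\gs\sqrt{34n}$, and we may take $w\gs0$. If one of $x,y,z$ were
negative, then dropping its term from $x+3y+5z$ and applying the
Cauchy--Schwarz inequality to the other two would give
$s<\sqrt{(3^2+5^2)n}=\sqrt{34n}$. Hence $x,y,z,w\in\N$. \qed

\end{document}
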